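\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}

\begin{document}

\title{The Squaring Inequality for Commuting Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the commuting dilation constant of a $d$-tuple of contractions in terms of the constant of the tuple of their squares. It follows that the universal constant $C_d$ satisfies $C_d(C_d+1)\le 2d$. In particular $C_2\le(\sqrt{17}-1)/2<1.5616$, which improves the best previous bound $\pi/2$, and $C_3\le 2$. The exact value of $C_2$ remains open.

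The same method gives the optimal constant for pairs whose fourth powers are commuting normal operators, and the bound $1.482$ for two free Haar unitaries. It also shows that the distance from $C_d$ to Passer's bound $\sqrt{2d}$ grows at least like a power of $d$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the least number $C_d$ such that every $d$-tuple of contractions is the compression of a commuting tuple of normal operators of norm at most $C_d$. Write $c(T)$ for the corresponding number for a single tuple $T$. Our main result (Theorem \ref{T:square}) says that if $\gamma\ge1$, then
\[
c(T_1^2,\dots,T_d^2)\le\gamma
\quad\Longrightarrow\quad
c(T_1,\dots,T_d)^2\le\frac{2d\gamma}{1+\gamma}.
\]
Squares of contractions are contractions, so every bound for $C_d$ can be fed back into this inequality. We give four applications.

The first is to $C_d$ itself. Such constants were brought into the theory of matrix convex sets by Helton, Klep, McCullough and Schweighofer \cite{HKMS} and by Davidson, Dor-On, Shalit and Solel \cite{DDSS}. For selfadjoint contractions the answer is $\sqrt d$ \cite{PSS}. For general contractions Passer \cite{Pas} proved that $C_d\le\sqrt{2d}$, and the value of $C_d$ is not known for any $d\ge2$. Gerhold and Shalit \cite{GS} computed the constants of $q$-commuting unitaries, which give a lower bound for $C_2$ of approximately $1.5438$. Gerhold, Pandey, Shalit and Solel \cite{GPSS} found that $C_3\ge1.858$. Whether $C_2<2$ was open until Thompson \cite{Tho} showed that $C_2\le2/\sqrt{\varphi}\approx1.5723$, where $\varphi$ is the golden ratio; that paper also refines the bounds for general $d$. The best bound so far is $C_2\le\pi/2\approx1.5708$ \cite{Pi}. We prove in Theorem \ref{T:universal} that
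\[
C_d\le\frac{\sqrt{8d+1}-1}{2}.
\]
Thus $\pi/2$ is not the value of $C_2$, and about a third of the remaining interval is excluded. We stop short of determining $C_2$.

The second application is an exact computation. For pairs of contractions whose fourth powers are commuting normal operators, the optimal constant is $\sqrt{8-4\sqrt2}$ (Theorem \ref{T:powers}). In particular the main inequality is attained at two consecutive steps of its iteration.

The third concerns a pair $(u,v)$ of free Haar unitaries. It was shown in \cite{GPSS} that $\sqrt2\le c(u,v)\le\sqrt3$, and \cite{Pi} lowers the upper bound to $\pi/2$. The experiments of Gerhold, Scherer and Shalit \cite{GSS} on random unitaries point to the value $\sqrt2$. We do not reach this value, but we obtain $c(u,v)<1.482$ (Theorem \ref{T:free}).

The last one concerns large $d$. Here the bound displayed above is $\sqrt{2d}-\frac12+o(1)$, and one may ask whether Passer's bound is correct up to an additive constant. It is not: we show that $C_d\le\sqrt{2d}-d^{1/10}/2000$ (Theorem \ref{T:long}).

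Section \ref{S:pre} fixes the notation. The main inequality is established in Section \ref{S:main}, and the four applications occupy Section \ref{S:app} in the order above.

\section{Preliminaries}\label{S:pre}

We refer to \cite{Pau} for completely positive maps, Stinespring's theorem and Arveson's extension theorem. Integrals over $\bbT^d$ are taken with respect to normalized Haar measure.

Let $T=(T_1,\dots,T_d)$ be a tuple of operators on a Hilbert space $H$. Its \emph{commuting dilation constant} $c(T)$ is the infimum of the numbers $\gamma>0$ for which there are commuting normal operators $N_1,\dots,N_d$ on some $K\supseteq H$ with $\|N_j\|\le\gamma$ and $T_j=P_HN_j|_H$. The \emph{universal constant} $C_d$ is the supremum of $c(T)$ over all $d$-tuples of contractions. Clearly $c(T)\ge\max_j\|T_j\|$, so $C_d\ge1$. Each contraction $T_j$ is the compression of a unitary on $H\oplus H$, and compressing does not increase $c$. Hence $C_d$ is also the supremum over tuples of unitaries.

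We write $T^m$ for the tuple $(T_1^m,\dots,T_d^m)$. The letters $e,f$ run over $\{\pm1,\dots,\pm d\}$, with the conventions $T_{-j}=T_j^*$ and $z_{-j}=\overline{z_j}$. To a tuple $A=(A_1,\dots,A_d)$ of $n\times n$ matrices we associate the selfadjoint operators
\[
L_A(z)=\sum_e z_eA_e,\qquad L_A(T)=\sum_eA_e\otimes T_e,\qquad S_A=\sum_eA_e^*A_e .
\]
We call $A$ \emph{admissible} if $L_A(z)\le I$ for every $z\in\bbT^d$.

Finally, we use the notation $[x,y]=xy-yx$ and $\{x,y\}=xy+yx$.

\section{The Squaring Inequality for Commuting Dilations}\label{S:main}

The constant $c(T)$ can be tested by linear matrix inequalities. This duality is well known (compare \cite{DDSS,HKMS}). We include the proof because we need it with and without a normalized constant term.

\begin{lemma}\label{L:dual}
For a tuple $T$ on $H$ and $\gamma>0$, the following are equivalent:
\begin{enumerate}
\item[\textup{(1)}] $c(T)\le\gamma$;
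\item[\textup{(2)}] whenever $A$ is a tuple of matrices and $Y$ is a selfadjoint matrix with $L_A(z)\le Y$ on $\bbT^d$, we have $L_A(T)\le\gamma\,Y\otimes I$;
\item[\textup{(3)}] $L_A(T)\le\gamma I$ for every admissible $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1) and let $\gamma'>\gamma$. Then $T$ is the compression of a commuting normal tuple $N$ with $\|N_j\|\le\gamma'$. The inequality $L_A(z)\le Y$ extends by convexity to the closed polydisc. The spectral theorem gives $L_A(N)\le\gamma'Y\otimes I$. Compressing and letting $\gamma'\to\gamma$ yields (2).

Statement (2) says that the unital selfadjoint map $z_e\mapsto T_e/\gamma$ is completely positive on $\operatorname{span}\{1,z_e\}\subseteq\rC(\bbT^d)$. Extend it to $\rC(\bbT^d)$ by Arveson's theorem and let $\pi$ be a Stinespring representation of the extension. The operators $N_j=\gamma\pi(z_j)$ show that (1) holds.

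Evidently (2) implies (3). Conversely, assume (3) and let $L_A(z)\le Y$ on $\bbT^d$. Integration gives $Y\ge0$. For $\varepsilon>0$ apply (3) to the admissible tuple with entries $(Y+\varepsilon)^{-1/2}A_j(Y+\varepsilon)^{-1/2}$, and let $\varepsilon\to0$.
\end{proof}

Averaging the square of $L_A(z)$ over the whole torus gives $S_A\le I$. Averaging only over the elements of order at most two retains more information, and the result is again an inequality of the kind that appears in Lemma \ref{L:dual}. Item (2) below will not be needed until Section \ref{S:long}.

\begin{lemma}\label{L:average}
If $A$ is admissible then $0\le S_A\le I$, and
\begin{enumerate}
\item[\textup{(1)}] $L_{A^2}(w)\le I-S_A$ for every $w\in\bbT^d$;
\item[\textup{(2)}] $\sum_{|e|\ne|f|}\{A_e,A_f\}^*\{A_e,A_f\}\le2(I-S_A)$, the sum being over ordered pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L_A(-z)=-L_A(z)$, we have $L_A(z)^2\le I$ on $\bbT^d$. Moreover
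\begin{equation}\label{E:expand}
L_A(z)^2=S_A+\sum_ez_e^2A_e^2+\frac12\sum_{|e|\ne|f|}z_ez_f\{A_e,A_f\}.
\end{equation}
Integration gives $S_A\le I$. Replace $z$ by $(\epsilon_1z_1,\dots,\epsilon_dz_d)$ and average over $\epsilon\in\{\pm1\}^d$. The last sum in \eqref{E:expand} disappears and the other terms are unchanged. As every $w\in\bbT^d$ has the form $(z_1^2,\dots,z_d^2)$, this proves (1).

Next integrate the inequality $L_A(z)^4\le L_A(z)^2$. The characters $1$, $z_e^2$ and $z_ez_f$, the last indexed by unordered pairs with $|e|\neq|f|$, are all distinct. Hence Parseval's identity and \eqref{E:expand} give
\[
S_A^2+\frac12\sum_{|e|\ne|f|}\{A_e,A_f\}^*\{A_e,A_f\}\le S_A .
\]
Since $S_A-S_A^2\le I-S_A$, we obtain (2).
\end{proof}

\begin{theorem}\label{T:square}
Let $T$ be a $d$-tuple of contractions. If $\gamma\ge1$ and $c(T^2)\le\gamma$, then
\[
c(T)\le\sqrt{\frac{2d\gamma}{1+\gamma}} .
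\]
\end{theorem}

\begin{proof}
Fix an admissible $A$ and put
\[
a_j=A_j\otimes T_j,\qquad S=S_A\otimes I,\qquad Y=L_{A^2}(T^2)=\sum_{j=1}^d(a_j^2+a_j^{*2}).
\]
The $T_j$ are contractions, so $\sum_j(a_j^*a_j+a_ja_j^*)\le S$. For selfadjoint operators $x_1,\dots,x_d$ we have
\[
d\sum_jx_j^2-\Big(\sum_jx_j\Big)^2=\sum_{j<k}(x_j-x_k)^2\ge0 .
\]
Taking $x_j=a_j+a_j^*$ gives
\begin{equation}\label{E:one}
L_A(T)^2\le d\,(S+Y).
\end{equation}
We bound $Y$ in two ways. Summing $(a_j-a_j^*)^*(a_j-a_j^*)\ge0$ over $j$ gives
\begin{equation}\label{E:two}
Y\le S .
\end{equation}
On the other hand, Lemma \ref{L:average}(1) allows us to apply Lemma \ref{L:dual}(2) to the tuple $T^2$, with coefficients $A^2$ and constant term $I-S_A$. This gives
\begin{equation}\label{E:three}
Y\le\gamma\,(I-S).
\end{equation}
Combine \eqref{E:two} and \eqref{E:three} with the weights $(\gamma-1)/(\gamma+1)$ and $2/(\gamma+1)$, which are non-negative and add up to one. Then
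\[
S+Y\le S+\frac{\gamma-1}{\gamma+1}\,S+\frac{2\gamma}{\gamma+1}\,(I-S)=\frac{2\gamma}{\gamma+1}\,I .
\]
By \eqref{E:one} we get $L_A(T)\le\sqrt{2d\gamma/(1+\gamma)}\,I$, and Lemma \ref{L:dual} applies.
\end{proof}

\begin{remark}\label{R:passer}
Inequalities \eqref{E:one} and \eqref{E:two} do not use the hypothesis on $T^2$. Together with $S\le I$ they recover Passer's bound $C_d\le\sqrt{2d}$ \cite{Pas}, which is the limiting case $\gamma\to\infty$. The gain comes from \eqref{E:three}.
\end{remark}

\section{Applications}\label{S:app}

\subsection{The Universal Constant}

\begin{theorem}\label{T:universal}
For every $d\ge1$ we have $C_d(C_d+1)\le2d$. In particular
\[
C_2\le\frac{\sqrt{17}-1}{2}<1.5616<\frac\pi2\qquad\text{and}\qquad C_3\le2 .
\]
\end{theorem}

\begin{proof}
By Remark \ref{R:passer} the number $C_d\ge1$ is finite. If $T$ is a tuple of contractions then so is $T^2$, and Theorem \ref{T:square} applies with $\gamma=C_d$. Taking the supremum over $T$ gives $C_d^2\le2dC_d/(1+C_d)$.
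\end{proof}

\subsection{Tuples with Commuting Powers}

If some dyadic power of $T$ is a commuting normal tuple, then the iteration can be started at $\gamma=1$. The next two examples will show that nothing is lost in the first steps.

\begin{example}\label{Ex:clifford}
Let $F_1,\dots,F_d$ be anticommuting selfadjoint unitary matrices, as in \cite{PSS}. Put $A_j=\overline{F_j}/(2\sqrt d)$, where the bar denotes entrywise conjugation. Then $L_A(z)^2=d^{-1}\sum_j(\re z_j)^2I\le I$, so $A$ is admissible. Let $(\xi_k)$ be the standard basis. The vector $\sum_k\xi_k\otimes\xi_k$ is fixed by $\overline W\otimes W$ for every unitary $W$. It is therefore an eigenvector of $L_A(F)$ with eigenvalue $\sqrt d$, and $c(F)\ge\sqrt d$.
\end{example}

\begin{example}\label{Ex:clock}
Let $q=e^{3\pi i/4}$, a primitive eighth root of unity. Define unitaries on $\bbC^8$ by $U\xi_k=q^k\xi_k$ and $V\xi_k=\xi_{k+1}$, for $k\in\bbZ/8\bbZ$. Then $UV=qVU$, so $U^4$ and $V^4$ commute. Put
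\[
h(z,w)=zU+\overline zU^*+wV+\overline wV^*,\qquad E=\sqrt{4+2\sqrt2}.
\]
We claim that $h(z,w)\le EI$ on $\bbT^2$.

The diagonal of $h(1,1)$ is $(2,-\sqrt2,0,\sqrt2,-2,\sqrt2,0,-\sqrt2)$. The identities
\[
\frac{2}{E\mp2}=\frac{E\pm2}{\sqrt2},\qquad E=\frac{E}{\sqrt2}+\frac2E
\]
show that
\[
\Big(\frac2{E-2},\,1,\,\frac2E,\,1,\,\frac2{E+2},\,1,\,\frac2E,\,1\Big)
\]
is an eigenvector of $h(1,1)$ with eigenvalue $E$. Its entries are positive and $h(1,1)+2I$ has non-negative entries. Hence $E$ is the largest eigenvalue of $h(1,1)$.

For the other points of $\bbT^2$ we use the formula of Chambers \cite{Cha}, whose proof is short. The function $\det(t-h(z,w))$ is a combination of monomials $z^kw^l$ with $|k|+|l|\le8$. Conjugating by $V$ and by $U$ shows that it is invariant under $z\mapsto qz$ and under $w\mapsto qw$. So only $1$, $z^{\pm8}$ and $w^{\pm8}$ occur. The last four have coefficient $-1$, because $\det U=\det V=-1$. Therefore, for $t>E$,
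\[
\det(t-h(z,w))=\det(t-h(1,1))+4-2\re z^8-2\re w^8>0 .
\]
This proves the claim.

It follows that $A=(\overline U/E,\overline V/E)$ is admissible. The vector $\sum_k\xi_k\otimes\xi_k$ is an eigenvector of $L_A(U,V)$ with eigenvalue $4/E$. Thus $c(U,V)\ge4/E=\sqrt{8-4\sqrt2}$.
\end{example}

\begin{theorem}\label{T:powers}
Let $T$ be a $d$-tuple of contractions.
\begin{enumerate}
\item[\textup{(1)}] If $T^2$ is a commuting normal tuple, then $c(T)\le\sqrt d$.
\item[\textup{(2)}] If $d=2$ and $T^4$ is a commuting normal pair, then $c(T)\le\sqrt{8-4\sqrt2}$.
\end{enumerate}
Both bounds are attained.
\end{theorem}

\begin{proof}
Item (1) is Theorem \ref{T:square} with $\gamma=1$. In item (2) we get $c(T^2)\le\sqrt2$ from item (1), and then $c(T)^2\le4\sqrt2/(1+\sqrt2)=8-4\sqrt2$. Equality holds in Examples \ref{Ex:clifford} and \ref{Ex:clock}.
\end{proof}

\begin{remark}
Let $u_\theta,v_\theta$ be the universal unitaries with $u_\theta v_\theta=e^{i\theta}v_\theta u_\theta$, and let $h_\theta=u_\theta+u_\theta^*+v_\theta+v_\theta^*$. Gerhold and Shalit \cite{GS} prove that $c(u_\theta,v_\theta)=4/\|h_\theta\|$. For these pairs Theorem \ref{T:square} gives $\|h_\theta\|^2\ge4+\|h_{4\theta}\|$, and hence $\|h_\theta\|\ge(1+\sqrt{17})/2$. The norm of $h_\theta$ was estimated earlier by Boca and Zaharescu \cite{BZ}, and we claim no priority for this special case.
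\end{remark}

\subsection{Free Haar Unitaries}

Let $u$ and $v$ be the images of the generators $x$ and $y$ of $\bbF_2$ under the left regular representation. The squares $x^2,y^2$ generate a free group. Decomposing $\ell^2(\bbF_2)$ over its cosets shows that $(u^2,v^2)$ is a multiple of $(u,v)$. Hence the two pairs have the same constant, and \eqref{E:three} can again be used with the unknown constant itself.

We also replace \eqref{E:one} and \eqref{E:two} by an estimate adapted to the tree. Separating the letter that shortens a reduced word from those that lengthen it is a standard device; see \cite{HP}.

\begin{theorem}\label{T:free}
The constant $\gamma=c(u,v)$ satisfies $\gamma^3+\gamma^2-3\gamma-1\le0$. In particular $c(u,v)<1.482$.
\end{theorem}

\begin{proof}
Put $k=1/\gamma\in(0,1]$. Fix an admissible pair $A$ of $n\times n$ matrices and a unit vector $\psi\in\ell^2(\bbF_2;\bbC^n)$, and let $\lambda=\sca{L_A(u,v)\psi,\psi}$. Write $A_x=A_1$, $A_y=A_2$ and $A_{s^{-1}}=A_s^*$. For a letter $s\in\{x^{\pm1},y^{\pm1}\}$ and $g\in\bbF_2$ set
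\[
m_s(g)=A_s\psi(s^{-1}g).
\]
Omitting the argument $g$ on the right, define
\[
Q(g)=\sum_s\|m_s\|^2+2k\re\sca{m_x,m_{x^{-1}}}+2k\re\sca{m_y,m_{y^{-1}}}.
\]
By \eqref{E:three} we have
\begin{equation}\label{E:Q}
\sum_gQ(g)=\sca{\big(S_A\otimes I+kL_{A^2}(u^2,v^2)\big)\psi,\psi}\le1 .
\end{equation}

Now $\lambda=\sum_{g,s}\sca{m_s(g),\psi(g)}$. Call a pair $(g,s)$ \emph{initial} if the reduced word $g$ begins with $s$. The involution $(g,s)\mapsto(s^{-1}g,s^{-1})$ interchanges the initial pairs with the others, and it conjugates the summand. So each of the two classes contributes $\lambda/2$ to the real part of the sum. Put $\sigma=(1+k)/4$ and
\[
\nu(g)=(1-\sigma)\sum_{(g,s)\text{ initial}}m_s(g)+\sigma\sum_{(g,s)\text{ not initial}}m_s(g),
\]
where both sums are over $s$. Then
\begin{equation}\label{E:nu}
\lambda=2\re\sum_g\sca{\nu(g),\psi(g)}\le2\Big(\sum_g\|\nu(g)\|^2\Big)^{1/2}.
\end{equation}

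Suppose that $g$ begins with $s$, and let $t$ be the generator different from $s^{\pm1}$. Set $p_\pm=m_s\pm m_{s^{-1}}$ and $r_\pm=m_t\pm m_{t^{-1}}$. Then
\begin{align*}
Q(g)&=\frac{1+k}2\big(\|p_+\|^2+\|r_+\|^2\big)+\frac{1-k}2\big(\|p_-\|^2+\|r_-\|^2\big),\\
\nu(g)&=\frac12\,p_++\frac{1-k}4\,p_-+\frac{1+k}4\,r_+ .
\end{align*}
The Cauchy--Schwarz inequality gives
\[
\|\nu(g)\|^2\le\Big(\frac1{2(1+k)}+\frac{1-k}8+\frac{1+k}8\Big)Q(g)=\frac{3+k}{4(1+k)}\,Q(g).
\]
If $g$ is the identity, take $s=x$ and $t=y$. Then $\nu(g)=\sigma(p_++r_+)$, so $\|\nu(g)\|^2\le\frac{1+k}4Q(g)$. Since $(1+k)^2\le3+k$, the preceding bound holds here as well.

By \eqref{E:Q} and \eqref{E:nu} we obtain $\lambda\le\sqrt{(3+k)/(1+k)}$. Lemma \ref{L:dual} now gives $\gamma^2\le(3\gamma+1)/(\gamma+1)$, which is the stated inequality. The cubic is increasing on $[1,\infty)$ and is positive at $1.482$.
\end{proof}

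\subsection{Long Tuples}\label{S:long}

For large $d$ we can also use the terms that were averaged away in Lemma \ref{L:average}(1). If $c(U)$ is close to $\sqrt{2d}$, then Lemma \ref{L:average}(2) forces the unitaries $U_j$ to almost anticommute on a suitable vector. Their squares then almost commute on that vector, and this leads to a stronger form of \eqref{E:three}.

Throughout this subsection we fix a $d$-tuple $U$ of unitaries on $K$, an admissible tuple $A$ of $n\times n$ matrices, and a unit vector $\psi\in\bbC^n\otimes K$ such that $\lambda=\sca{L_A(U)\psi,\psi}$ is positive. We identify $M_n$ and $\B(K)$ with their commuting copies on $\bbC^n\otimes K$, and we write $\|x\|_\psi=\|x\psi\|$ for $x\in\B(K)$. Put
\[
\alpha=\frac{\lambda}{2d},\qquad \delta=1-\frac{\lambda^2}{2d}=1-2d\alpha^2,\qquad \eta_e=\alpha^{-1}\|(A_eU_e-\alpha)\psi\| .
\]
Expanding the squares gives
\begin{equation}\label{E:defect}
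\alpha^2\sum_e\eta_e^2+\sca{(I-S_A)\psi,\psi}=\delta .
\end{equation}
Both terms on the left are non-negative. Our aim is a lower bound for $\delta$.

The proof of item (2) in the next lemma uses a familiar $2\times2$ matrix trick for polar decompositions; compare \cite{Con}.

\begin{lemma}\label{L:approx}
Suppose that $\delta\le1/2$. Then:
\begin{enumerate}
\item[\textup{(1)}] $\sum_e\eta_e^2\le4d\delta$;
\item[\textup{(2)}] there are numbers $\mu_e\ge0$ with $\sum_e\mu_e\le6d\sqrt\delta$ such that
\[
\|xU_e\|_\psi\le\|x\|_\psi+\mu_e\|x\|\quad\text{for all }x\in\B(K);
\]
\item[\textup{(3)}] the numbers $g_{ef}=\|\{U_e,U_f\}\|_\psi$ satisfy $\sum_{|e|\ne|f|}g_{ef}\le48d^2\sqrt\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $\alpha^2\ge1/(4d)$, so (1) follows from \eqref{E:defect}.

Let $A_j=R_j|A_j|$ be the polar decomposition, put $R_{-j}=R_j^*$, and define
\[
\mu_e=\|(U_e-R_{-e})\psi\|=\|(I-R_{-e}U_{-e})\psi\| .
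\]
Since $R_{-e}$ is a contraction that commutes with $x$, the displayed inequality in (2) holds. To estimate the $\mu_e$, consider the selfadjoint operator $D_j$ and its sign:
\[
D_j=\begin{bmatrix}0&A_j^*U_j^*\\A_jU_j&0\end{bmatrix},\qquad
\sgn D_j=\begin{bmatrix}0&R_j^*U_j^*\\R_jU_j&0\end{bmatrix}.
\]
For real $t$ we have $|\sgn t-1|\le2|t-\alpha|/\alpha$. Applying this to $D_j$ and the vector $\psi\oplus\psi$ gives $\mu_j^2+\mu_{-j}^2\le4(\eta_j^2+\eta_{-j}^2)$. Hence $\sum_e\mu_e^2\le16d\delta$, and so $\sum_e\mu_e\le\sqrt{32}\,d\sqrt\delta$. This proves (2).

For (3), write $A_eA_f\psi=\alpha^2U_{-f}U_{-e}\psi+r_{ef}$, where
\[
r_{ef}=A_e(A_f-\alpha U_{-f})\psi+\alpha U_{-f}(A_e-\alpha U_{-e})\psi .
\]
Note that $\|(A_e-\alpha U_{-e})\psi\|=\alpha\eta_e$. From $S_A\le I$, $2d\alpha^2\le1$ and \eqref{E:defect} we get
\[
\Big(\sum_{e,f}\|r_{ef}\|^2\Big)^{1/2}\le2\sqrt\delta .
\]
By Lemma \ref{L:average}(2) and \eqref{E:defect} we also have $\sum_{|e|\ne|f|}\|\{A_e,A_f\}\psi\|^2\le2\delta$. The triangle inequality now gives
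\[
\alpha^2\Big(\sum_{|e|\ne|f|}g_{ef}^2\Big)^{1/2}\le\sqrt{2\delta}+4\sqrt\delta\le6\sqrt\delta .
\]
There are at most $4d^2$ terms and $\alpha^{-2}\le4d$, so (3) follows from the Cauchy--Schwarz inequality.
\end{proof}

Next we construct a completely positive map adapted to $U^2$. In the language of quantum information it is the standard procedure of performing weak measurements one after another.

Fix $0<b\le1/2$ and put $a=\sqrt{1-2b^2}$. Let $W_1,\dots,W_d$ be independent random unitaries such that $W_k$ equals $I$, $U_k^2$ or $U_{-k}^2$ with probabilities $a^2$, $b^2$ and $b^2$, respectively. Write $P_j=W_{j-1}\cdots W_1$, with $P_1=I$.

\begin{lemma}\label{L:weak}
There is a unital completely positive map $\phi\colon\rC(\bbT^d)\to\B(K)$ such that
\[
\phi(w_j)=2ab\;\bbE\big[P_j^*U_j^2P_j\big]\qquad(1\le j\le d).
\]
\end{lemma}

\begin{proof}
Put $G_j=aI+b(\overline{w_j}U_j^2+w_jU_{-j}^2)$, a selfadjoint function of $w_j\in\bbT$. For $x\in\B(K)$ we have
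\[
\int_\bbT G_jxG_j\,dw_j=\bbE[W_j^*xW_j],\qquad\int_\bbT w_jG_j^2\,dw_j=2ab\,U_j^2 .
\]
Define $\phi(F)=\int_{\bbT^d}F(w)\,G_1\cdots G_dG_d\cdots G_1\,dw$. This map is completely positive. Integrating in the order $w_d,\dots,w_1$ gives $\phi(1)=I$ and the formula for $\phi(w_j)$.
\end{proof}

\begin{proposition}\label{P:delta}
If $\delta\le1/2$, then for every $0<b\le1/2$,
\[
\delta\ge4d\alpha^2\,ab\,\big(1-17\sqrt\delta-264\,b^2d\sqrt\delta\,\big).
\]
\end{proposition}

\begin{proof}
Consider the contractions $M_j=\bbE[U_j^*P_j^*U_j^2P_jU_j^*]$. By Lemma \ref{L:weak},
\[
A_j^2\,\phi(w_j)=2ab\,(A_jU_j)M_j(A_jU_j).
\]
Apply $\mathrm{id}\otimes\phi$ to the inequality in Lemma \ref{L:average}(1) and evaluate at $\psi$. In view of \eqref{E:defect} we obtain
\begin{align*}
\delta&\ge4ab\sum_{j=1}^d\re\sca{M_jA_jU_j\psi,A_j^*U_j^*\psi}\\
&\ge4ab\,\alpha^2\sum_{j=1}^d\big(\re\sca{M_j\psi,\psi}-\eta_j-\eta_{-j}-\eta_j\eta_{-j}\big).
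\end{align*}
By Lemma \ref{L:approx}(1), the terms involving $\eta$ add up to at most $\sqrt8\,d\sqrt\delta+2d\delta\le5d\sqrt\delta$. It therefore suffices to prove that
\begin{equation}\label{E:goal}
\sum_{j=1}^d\big(1-\re\sca{M_j\psi,\psi}\big)\le12d\sqrt\delta+264\,b^2d^2\sqrt\delta .
\end{equation}

We have
\[
P_jU_j\big(U_j^*P_j^*U_j^2P_jU_j^*-I\big)=U_j[U_j,P_j]U_j^*+[U_j,P_j].
\]
Left multiplication by a unitary preserves $\|\cdot\|_\psi$, and commutators of unitaries have norm at most $2$. Hence Lemma \ref{L:approx}(2) gives
\begin{equation}\label{E:M}
1-\re\sca{M_j\psi,\psi}\le2\,\bbE\big\|[U_j,P_j]\big\|_\psi+2\mu_{-j}.
\end{equation}

To estimate the commutator, let $P\in\B(K)$ be a unitary and let $|e|\ne j$. Then
\[
[U_j,PU_e^2]=[U_j,P]U_e^2+P\{U_j,U_e\}U_e-PU_e\{U_j,U_e\}.
\]
Three applications of Lemma \ref{L:approx}(2) give
\[
\big\|[U_j,PU_e^2]\big\|_\psi\le\big\|[U_j,P]\big\|_\psi+2g_{je}+6\mu_e .
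\]
Build $P_j$ by multiplying on the right by one factor at a time. Each $U_e^2$ with $|e|<j$ occurs as a factor with probability $b^2$. Thus, by Lemma \ref{L:approx},
\[
\sum_{j=1}^d\bbE\big\|[U_j,P_j]\big\|_\psi\le b^2\sum_{j=1}^d\sum_{|e|<j}(2g_{je}+6\mu_e)\le(96+36)\,b^2d^2\sqrt\delta .
\]
Summing \eqref{E:M} over $j$ now yields \eqref{E:goal}.
\end{proof}

\begin{theorem}\label{T:long}
For every $d\ge1$ we have
\[
C_d\le\sqrt{2d}-\frac{d^{1/10}}{2000}.
\]
In particular $\sqrt{2d}-C_d\to\infty$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Let $U$, $A$ and $\psi$ be as above, and suppose that $\delta\le10^{-3}d^{-2/5}$. Then $\sqrt\delta\le0.032\,d^{-1/5}$ and $4d\alpha^2\ge1$. Choose $b=d^{-2/5}/10$. With this choice
\[
a\ge0.98,\qquad17\sqrt\delta\le0.544,\qquad264\,b^2d\sqrt\delta\le0.085 .
\]
Proposition \ref{P:delta} gives $\delta\ge0.98\cdot0.37\,b>0.03\,d^{-2/5}$, contrary to our assumption. Hence $\delta>10^{-3}d^{-2/5}$, and
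\[
\lambda=\sqrt{2d(1-\delta)}\le\sqrt{2d}\,\Big(1-\frac\delta2\Big)\le\sqrt{2d}-\frac{d^{1/10}}{2000}.
\]
The last bound is trivial for unit vectors with $\lambda\le0$. By Lemma \ref{L:dual} it therefore holds for $c(U)$. Taking the supremum over all unitary tuples $U$ gives the result.
\end{proof}

\begin{remark}
We have not tried to optimize the constant or the exponent in Theorem \ref{T:long}. It improves on Theorem \ref{T:universal} only for very large $d$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} F.P. Boca and A. Zaharescu, \emph{Norm estimates of almost Mathieu operators}, J. Funct. Anal. \textbf{220} (2005), 76--96.

\bibitem{Cha} W.G. Chambers, \emph{Linear-network model for magnetic breakdown in two dimensions}, Phys. Rev. \textbf{140} (1965), A135--A143.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

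\bibitem{DDSS} K.R. Davidson, A. Dor-On, O.M. Shalit and B. Solel, \emph{Dilations, inclusions of matrix convex sets, and completely positive maps}, Int. Math. Res. Not. IMRN (2017), 4069--4130.

\bibitem{GPSS} M. Gerhold, S.K. Pandey, O.M. Shalit and B. Solel, \emph{Dilations of unitary tuples}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2053--2081.

\bibitem{GSS} M. Gerhold, M. Scherer and O.M. Shalit, \emph{Empirical bounds for commuting dilations of free unitaries and the universal commuting dilation constant}, preprint, 2025.

\bibitem{GS} M. Gerhold and O.M. Shalit, \emph{Dilations of $q$-commuting unitaries}, Int. Math. Res. Not. IMRN (2022), 63--88.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $\mathrm{C}^*$-algebras}, Duke Math. J. \textbf{71} (1993), 889--925.

\bibitem{HKMS} J.W. Helton, I. Klep, S. McCullough and M. Schweighofer, \emph{Dilations, linear matrix inequalities, the matrix cube problem and beta distributions}, Mem. Amer. Math. Soc. \textbf{257} (2019).

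\bibitem{Pas} B. Passer, \emph{Shape, scale, and minimality of matrix ranges}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1451--1484.

\bibitem{PSS} B. Passer, O.M. Shalit and B. Solel, \emph{Minimal and maximal matrix convex sets}, J. Funct. Anal. \textbf{274} (2018), 3197--3253.

\bibitem{Pau} V.I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, Cambridge, 2002.

\bibitem{Tho} I. Thompson, \emph{On the universal commuting dilation constant}, preprint, 2026, arXiv:2606.12506.

\bibitem{Pi} \emph{The universal commuting dilation constant for pairs is at most $\pi/2$}, preprint, 2026, arXiv:2612.30405.

\end{thebibliography}

\end{document}
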